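\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Mh}{\mathcal M}
\newcommand{\Nh}{\mathcal N}
\newcommand{\Lh}{\mathcal L}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[An index for joint detection and identification]{An Index for the Joint Detection and Identification of a Change, with Sharp Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bayes strategy for detecting a change and identifying the new distribution is known to stop when the posterior enters one of $M$ convex sets. We determine these sets up to a relative error $O(c\log(1/c))$, where $c$ is the delay cost. They are level sets of indices that do not depend on $c$. The resulting index strategy exceeds the minimum Bayes risk by $O(c^2\log(1/c))$, uniformly in the prior and without moment conditions. Both orders are sharp. Under second moment conditions we also expand the minimum Bayes risk and decide when flat stopping boundaries are optimal to within $o(c)$.
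\end{abstract}
\maketitle

\section{Introduction}

Observations $X_1,X_2,\dots$ arrive one at a time. They follow a known law $\P_0$ until a hidden time $\theta$, and from then on they follow $\P_\mu$ for a hidden label $\mu\in\Mh\triangleq\{1,\dots,M\}$. An observer must raise an alarm and name $\mu$. Each period of delay costs $c$, and a premature alarm or a wrong label is penalized.

Nikiforov \cite{Nik} and Lai \cite{Lai} studied non-Bayesian versions of this problem. Dayanik, Goulding and Poor \cite{DGP07,DGP08} proved that the Bayes strategy stops when the posterior first enters one of $M$ closed convex sets $\Gamma^{(1)},\dots,\Gamma^{(M)}$. Their theorem bounds these sets from the inside, but leaves their size and shape to numerical computation. Dayanik, Powell and Yamazaki \cite{DPY} showed that the minimum risk is of order $c\log(1/c)$ as $c\to0$, and that threshold strategies attain it up to $o(c\log(1/c))$. They also gave renewal approximations for such strategies in some cases. Extensions appear in \cite{DY,MLC,T21}. To our knowledge, the optimality guarantees for this problem have remained of first order.

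More is known for multi-hypothesis testing, where $\theta=0$. There Lorden obtained excess risk $O(c)$ in \cite{L67}, and $o(c)$ in \cite{L77} under second moment conditions, using a combination of one-sided tests. Expansions of expected sample sizes are given in \cite{DTV,LS}. Lorden's strategy succeeds because a single rival hypothesis dominates the others at the time of stopping. A hidden change time can destroy this feature: posterior mass keeps flowing from ``no change yet'' to each wrong label, so the rivals may stay comparable forever.

Sec.~\ref{S:problem} recalls the model. In Sec.~\ref{S:index} we attach to each label an index that accounts for all of its rivals at once. The idea of comparing with a one-sided problem is Lorden's \cite{L77}, and the ratio form of the index is that of Gittins \cite{Git}.

Sec.~\ref{S:solution} contains the main results. Theorem~\ref{T:shape} locates $\Gamma^{(j)}$ between two nearly equal level sets of the index. Theorem~\ref{T:regret} shows that the index strategy has excess risk $O(c^2\log(1/c))$, which improves on $o(c)$ even when $\theta=0$. We then expand the minimum risk, and we replace the $O(1/N)$ truncation bound of \cite{DGP07} by a geometric bound with the best distribution-free ratio.

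In Sec.~\ref{S:examples} we show that the order $c^2\log(1/c)$ cannot be improved. We also show that the analogue of Lorden's strategy is $o(c)$-optimal in one regime, while in the other, under a support condition, no strategy with flat boundaries proportional to $c$ is. Proofs not given in the text are in the Appendix.

\section{Problem statement}\label{S:problem}

Fix $p\in(0,1)$, positive weights $\nu_1,\dots,\nu_M$ with sum one, and laws $\P_0,\dots,\P_M$ with densities $f_0,\dots,f_M$. Let $S^M$ be the simplex of probability vectors $\pi=(\pi_0,\dots,\pi_M)$, and write $e_i$ for unit vectors. Under $\P_\pi$, a hidden Markov chain $(Y_n)_{n\ge0}$ starts with law $\pi$. It jumps from $0$ to $i\in\Mh$ with probability $p\nu_i$ per step, and the states in $\Mh$ are absorbing. Given $Y$, the $X_n$ are independent with laws $\P_{Y_n}$. Put $\theta\triangleq\inf\{n:Y_n\ne0\}$ and $\mu\triangleq Y_\theta$.

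A strategy $\delta=(\tau,d)$ consists of a stopping time of $\F_n=\sigma(X_1,\dots,X_n)$ and an $\F_\tau$-measurable $d\in\Mh$. Given losses $a_{ij}\ge0$ with $a_{jj}=0$, its risk and the minimum risk are
\[
R_\pi(\delta)\triangleq\E_\pi\big[c(\tau-\theta)^++a_{Y_\tau d}\one_{\{\tau<\infty\}}\big],\qquad V(\pi)\triangleq\inf_\delta R_\pi(\delta).
\]
The prior used in \cite{DGP07} is $\pi^\circ\triangleq(1-p_0,p_0\nu_1,\dots,p_0\nu_M)$, and $R^*\triangleq V(\pi^\circ)$.

We use the following results of \cite{DGP07,DGP08}. The posterior $\Pi_n^{(i)}\triangleq\P_\pi\{Y_n=i\mid\F_n\}$ is a Markov process; call its transition operator $\T$. Let
\[
h_j(\pi)\triangleq\sum_{i=0}^Ma_{ij}\pi_i,\qquad h\triangleq\min_jh_j,\qquad Q(\pi)\triangleq c(1-\pi_0)+\T V(\pi).
\]
Then $Q$ is the least risk among strategies with $\tau\ge1$, and $V=\min\{h,Q\}$. The sets $\Gamma^{(j)}\triangleq\{V=h_j\}$ are closed and convex. It is optimal to stop at the entrance time $\sigma$ of $\Pi$ into $\Gamma\triangleq\bigcup_j\Gamma^{(j)}$, and to declare $j$ on $\Gamma^{(j)}$.

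Except in Proposition~\ref{P:trunc}, we assume throughout:

\smallskip\noindent
\textbf{(A)} $\P_1,\dots,\P_M$ are distinct, and $a_{ij}>0$ whenever $i\neq j$.
\smallskip

\noindent
This is necessary for every $\Gamma^{(j)}$ to shrink to $e_j$ as $c\to0$. Indeed, $a_{ij}=0$ puts $e_i$ in $\Gamma^{(j)}$, and $\P_i=\P_j$ with $i,j\in\Mh$ puts the edge $[e_i,e_j]$ in $\Gamma$. No absolute continuity is required, and $\P_0$ is arbitrary.

We write $L\triangleq\log(1/c)$, $\underline a\triangleq\min_{i\ne j}a_{ij}$ and $\bar a\triangleq\max a_{ij}$. The letters $K,\kappa$ denote positive constants that may change from line to line. They do not depend on $c$, nor on $\pi$ in statements made for all $\pi$. Statements involving $L$ are for all sufficiently small $c$.

\section{Posterior odds and a one-sided stopping problem}\label{S:index}

Fix $j\in\Mh$; we often suppress it from the notation. Let $I_j\triangleq\{0,\dots,M\}\setminus\{j\}$ and $C_j\triangleq[0,\infty)^{I_j}$, with the $\ell^1$ norm $|\cdot|$. The odds against $j$ are $\phi_j(\pi)\triangleq(\pi_i/\pi_j)_{i\in I_j}$. Any function of $\phi_j(\pi)$ is read as $+\infty$ when $\pi_j=0$.

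Under $\P^j\triangleq\P_{e_j}$ the observations are i.i.d.\ with law $\P_j$. Define
\[
\Lambda_n^0\triangleq(1-p)\frac{f_0(X_n)}{f_j(X_n)},\qquad \Lambda^i_n\triangleq\frac{f_i(X_n)}{f_j(X_n)}\quad(i\ne0),
\]
and the random linear maps
\[
(A_nx)^0\triangleq\Lambda_n^0x^0,\qquad(A_nx)^i\triangleq\Lambda^i_n(x^i+p\nu_ix^0)\quad(i\ne0).
\]
Put $x_n\triangleq A_n\cdots A_1x$. If $\Pi_0=\pi$ and $x=\phi_j(\pi)$, then Bayes' rule gives, as long as $f_j(X_1)\cdots f_j(X_n)>0$,
\begin{equation}\label{E:odds}
\Phi_n\triangleq\phi_j(\Pi_n)=x_n/\zeta_n,\qquad \zeta_n\triangleq1+p\nu_j\sum_{k<n}x_k^0\ge1 .
\end{equation}

\begin{lemma}\label{L:basic}
(a) $|x_n|$ is a $\P^j$-supermartingale, and $\E^j|x_n|^{1/2}\le K\rho^n|x|^{1/2}$ for some $\rho<1$.

(b) $V\le KcL$ on $S^M$.
\end{lemma}

Let $\ell(x)\triangleq\sum_{i\in I_j}a_{ij}x^i$, so that $h_j(\pi)=\pi_j\ell(\phi_j(\pi))$. With $\tau$ ranging over stopping times such that $\tau\ge1$ and $\E^j\tau<\infty$, define the \emph{index} $g_j$ and the one-sided continuation cost $u_c$ by
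\begin{equation}\label{E:index}
g_j(x)\triangleq\sup_\tau\frac{\ell(x)-\E^j\ell(x_\tau)}{\E^j\tau},\qquad u_c(x)\triangleq\inf_\tau\E^j[c\tau+\ell(x_\tau)].
\end{equation}
The index is the best rate at which sampling reduces the expected penalty for declaring $j$. It depends on neither $c$ nor $\pi$.

\begin{proposition}\label{P:index}
(a) $g_j$ is convex, positively homogeneous and Lipschitz, and $\kappa|x|\le g_j(x)\le\ell(x)$.

(b) For every $c>0$, the time $\tau_c\triangleq\inf\{n\ge1:g_j(x_n)\le c\}$ attains $u_c(x)$. For $x\neq0$, the time $\tau_{g_j(x)}$ attains $g_j(x)$. Moreover,
\[
u_c(x)-\ell(x)=t\,(c-g_j(x))\quad\text{for some }t\text{ with }1\le t\le K\big(1+\log^+(|x|/c)\big).
\]

(c) If $i\in\Mh\setminus\{j\}$, or if $M=1$ and $i=0$, then $g_j(e_i)=a_{ij}\Lh_{ij}$, where
\[
\Lh_{ij}\triangleq\exp\Big(-\sum_{n\ge1}\frac1n\,\E^j\min\{1,\Lambda_1^i\cdots\Lambda^i_n\}\Big)>0,\qquad i\in I_j.
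\]
\end{proposition}

For $i\ne0$ these are the $\Lh$-numbers of \cite{L77}. By (b), $\{g_j\le1\}$ is the stopping set of a single problem with unit cost, and this set determines $g_j$. Its boundary is often curved. Say that $j$ has \emph{full support} if the $\P^j$-law of $(\Lambda_1^i)_{i\in I_j}$ charges every nonempty open subset of $(0,\infty)^{I_j}$.

\begin{proposition}\label{P:strict}
If $j$ has full support, then $\{g_j=1\}$ contains no nondegenerate line segment.
\end{proposition}

\section{Solution via the index}\label{S:solution}

\subsection{The optimality equation near a vertex}
The next estimate compares the true continuation cost with its one-sided counterpart.

\begin{lemma}\label{L:local}
If $\pi_j\ge1/2$ and $x=\phi_j(\pi)$, then
\[
-Kc|x|\le Q(\pi)-\pi_ju_c(x)\le KcL(c+|x|).
\]
\end{lemma}

Since $u_c-\ell$ changes sign at a linear rate across $\{g_j=c\}$, this locates the stopping region.

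\begin{theorem}\label{T:shape}
For every $j\in\Mh$,
\[
\{\pi:g_j(\phi_j(\pi))\le c-Kc^2\}\ \subseteq\ \Gamma^{(j)}\ \subseteq\ \{\pi:g_j(\phi_j(\pi))\le c+Kc^2L\}.
\]
In particular, $c^{-1}\phi_j(\Gamma^{(j)})$ is within Hausdorff distance $KcL$ of the convex body $\{g_j\le1\}$.
\end{theorem}

\subsection{A nearly optimal sequential decision strategy}
Let $\gamma=(\gamma_j)_{j\in\Mh}$, where each $\gamma_j$ is continuous and positively homogeneous on $C_j$, positive away from $0$, and free of $c$. The \emph{homogeneous strategy} $\delta^\gamma$ stops as soon as $\gamma_j(\phi_j(\Pi_n))\le c$ for some $j$, and declares that $j$, which is unique for small $c$. Rules that compare posterior odds with thresholds proportional to $c$, such as Lorden's, are of this kind. We call $\delta^g$ the \emph{index strategy}.

Given $\gamma$, Theorem~\ref{T:shape} lets us fix $b$ so that $\Nh_j\triangleq\{\pi:|\phi_j(\pi)|\le bc\}$ contains $\Gamma^{(j)}$ and the $j$th stopping sets of both $\delta^\gamma$ and $\delta^g$. Let $\Nh\triangleq\bigcup_j\Nh_j$.

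\begin{lemma}\label{L:regret}
Let $\tau$ be the stopping time of $\delta^\gamma$. Then $R_\pi(\delta^\gamma)-V(\pi)=\E_\pi\sum_{n\le\tau}\omega(\Pi_n)$, where $\omega\ge0$ vanishes off $\Nh$. On $\Nh_j$, with $x=\phi_j(\pi)$ and some $s=s(\pi)\in[1/2,K]$,
\[
\omega(\pi)=s\,|c-g_j(x)|\,\one\{\text{exactly one of }g_j(x),\gamma_j(x)\text{ exceeds }c\}+O(c^2L)
\]
uniformly. The number of $n\le\tau$ with $\Pi_n\in\Nh$ has a geometric tail, uniformly in $c$ and $\pi$.
\end{lemma}

The first term of $\omega$ is always $O(c)$, and it vanishes when $\gamma=g$. This proves the following.

\begin{theorem}\label{T:regret}
The index strategy satisfies
\[
\sup_{\pi\in S^M}\big[R_\pi(\delta^g)-V(\pi)\big]\le Kc^2\log(1/c).
\]
Every homogeneous strategy has excess risk $O(c)$, uniformly in $\pi$.
\end{theorem}

Consequently, a strategy whose expected terminal loss is no larger than that of $\delta^g$ can save at most $KcL$ periods of expected delay.

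\subsection{Expansions of the value function}
Let $G(\pi)\triangleq\min_jg_j(\phi_j(\pi))$. Its running minimum yields the value function, in the manner of the representation of Bank and El Karoui \cite{BEK}.

\begin{proposition}\label{P:formula}
Uniformly in $\pi\in S^M$,
\[
V(\pi)=(1+O(cL))\;\E_\pi\sum_{n\ge\theta}\min\{c,G(\Pi_0),\dots,G(\Pi_n)\}.
\]
\end{proposition}

To expand the right-hand side at $\pi^\circ$, put $Z_n^i\triangleq-\log\Lambda^i_n$ and assume:

\smallskip\noindent
\textbf{(B)} $p_0<1$, the laws $\P_0,\dots,\P_M$ are equivalent, and $\E^j(Z^i_1)^2<\infty$ for all $j\in\Mh$ and $i\in I_j$.
\smallskip

\noindent
Let $S_n^i\triangleq Z^i_1+\dots+Z_n^i$, $q_i\triangleq\E^jZ_1^i>0$ and $l_j\triangleq\min_{i\in I_j}q_i$. Thus $q_i$ is the Kullback--Leibler divergence of $\P_j$ from $\P_i$, increased by $|\log(1-p)|$ when $i=0$. We call $i$ a \emph{nearest rival} of $j$ if $q_i=l_j$. Let $(B^i)_{i\in I_j}$ be a driftless Brownian motion with the covariance of $(Z^i_1)_{i\in I_j}$. With $\max\varnothing=-\infty$, set
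\[
\Xi^i\triangleq\max\{B_s^0+B^i_1-B^i_s:\ 0\le s\le1,\ sq_0+(1-s)q_i=l_j\},\qquad\Xi_j\triangleq\max_{i\in I_j}\Xi^i.
\]

When the nearest rival is unique, denote it by $*$. Then $\E\Xi_j=0$, and two further constants appear. Let $x$ have the law of $\phi_j(\Pi_\theta)$ given $\mu=j$, independently of the maps $A_n$, and define
\[
\chi_j\triangleq\E^j\lim_{n\to\infty}\big(S_n^*+\log(x_n^*/\zeta_n)\big),\qquad
\beta_j\triangleq\lim_{r\to\infty}\E^j\Big[S_r^*+\log\min_{0\le k\le r}g_j(A_k\cdots A_1e_*)\Big].
\]

\begin{theorem}\label{T:expand}
Assume (B), and let $c\to0$.

(a) In all cases,
\[
R^*=c\sum_{j\in\Mh}\nu_j\Big(\frac L{l_j}+\frac{\E\Xi_j}{l_j^{3/2}}\sqrt L\Big)+o(c\sqrt L).
\]

(b) If each $j$ has a unique nearest rival, and the corresponding $Z_1^*$ is nonarithmetic, then $\chi_j$ and $\beta_j$ exist and are finite, and
\[
R^*=c\sum_{j\in\Mh}\frac{\nu_j}{l_j}\Big(L+1+\frac{\E^j(Z_1^*)^2}{2l_j}+\chi_j+\beta_j\Big)+o(c).
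\]
\end{theorem}

We do not identify the constant term under ties or in the arithmetic case. Theorems~\ref{T:shape} and \ref{T:regret} and Proposition~\ref{P:formula} do cover those cases.

Finally, let $V^N$ be the least risk among strategies with $\tau\le N$. The bounds in \cite{DGP07} are $\E\sigma<\infty$ and $V^N-V=O(1/N)$. A drift argument sharpens both, for every $c>0$ and without (A). Let $\bar h\triangleq\max\{h(\pi):\pi_0=0\}$ and $\lambda\triangleq\max\{1-p,\,1-c/\bar h\}$, with $\lambda=1-p$ if $\bar h=0$.

\begin{proposition}\label{P:trunc}
For all $\pi$ and $N\ge1$,
\[
V^N(\pi)-V(\pi)\le\bar a\,\P_\pi\{\sigma>N\},\qquad\P_\pi\{\sigma>N\}\le\lambda^N+\frac{\bar a}c(N+1)\lambda^{N-1}.
\]
If $h(e_0)>0$, no geometric ratio smaller than $\lambda$ bounds $\sup_\pi(V^N-V)$ for all choices of $\P_0,\dots,\P_M$.
\end{proposition}

\section{Special cases and examples}\label{S:examples}

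\subsection{Change detection}
Let $M=1$. Shiryaev's optimal rule stops when $\Pi^{(0)}_n/\Pi_n^{(1)}$ falls to a threshold. By Theorem~\ref{T:shape} and Proposition~\ref{P:index}(c), this threshold is $c/(a_{01}\Lh_{01})+O(c^2L)$, for arbitrary $\P_0$ and $\P_1$. Renewal approximations for this rule under moment and nonarithmeticity conditions are in \cite{TV}.

\subsection{Hypothesis testing and sharpness}
Let $M=2$ and $a_{12}=a_{21}=1$. Let $\P_1,\P_2$ be Bernoulli with means $2/3$ and $1/3$, and take $\pi=(0,\frac12,\frac12)$.

\begin{proposition}\label{P:sharp}
In this example every homogeneous strategy has
\[
\limsup_{c\to0}\frac{R_\pi(\delta^\gamma)-V(\pi)}{c^2L}>0.
\]
Moreover, the term $Kc^2L$ in Theorem~\ref{T:shape} cannot be replaced by $o(c^2L)$.
\end{proposition}

\begin{proof}
The odds $\Pi_n^{(2)}/\Pi_n^{(1)}$ equal $2^{-k}$, where the state $k$ performs a nearest-neighbor walk with drift $\pm1/3$. Under $\P^1$ the first weak ascending ladder time has mean $2$. Its height is $1$ with probability $2/3$, and $0$ otherwise. So $g_1(e_2)=g_2(e_1)=1/6$ by Proposition~\ref{P:index}(b), and the index at state $k$ is $c_k\triangleq2^{-k}/6$. By Wald's identity, stopping at $\pm k$ has risk
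\[
R_k=\frac1{2^k+1}+3ck\,\frac{2^k-1}{2^k+1}.
\]
For $c=c_k-kc_k^2$ this gives $R_{k+1}-R_k=15kc_k^2+O(c_k^2)$, which is of order $c^2L$. If $\gamma_1(e_2)=\gamma_2(e_1)=1/6$, then $\delta^\gamma$ stops at $\pm(k+1)$ and loses at least this amount. By symmetry and Theorem~\ref{T:shape}, $\sigma$ stops at $\pm k$ or at $\pm(k+1)$, hence at $\pm k$. So $\Gamma^{(1)}$ contains a point with index $c+kc_k^2$.

If instead, say, $\gamma_1(e_2)\ne1/6$, take $s$ strictly between these two numbers and $c=s2^{-k}$. Then $\delta^\gamma$ either continues at state $k$, where $g_1=c/(6s)<c$, or stops at a state where $g_1\ge c/(6s)>c$. That state is reached with probability at least $1/2-o(1)$. By Lemma~\ref{L:regret} the excess risk is at least $\kappa c$.
\end{proof}

\subsection{Several alternatives after the change}
The analogue of Lorden's strategy uses the closed-form functions
\[
\gamma_j^\circ(x)\triangleq\max_{i\in I_j}a_{ij}\Lh_{ij}x^i .
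\]

\begin{theorem}\label{T:flat}
Assume (B) and $M\ge2$.

(a) If every $j$ has a nearest rival in $\Mh$, then $R_{\pi^\circ}(\delta^{\gamma^\circ})=R^*+o(c)$.

(b) Suppose that some $j$ has full support and has $0$ as its only nearest rival. Then every homogeneous strategy with $\gamma_j\ne g_j$ satisfies $\liminf_{c\to0}(R_{\pi^\circ}(\delta^\gamma)-R^*)/c>0$. By Proposition~\ref{P:strict}, this applies whenever $\{\gamma_j\le1\}$ is a polytope.
\end{theorem}

For example, observe $M\geq2$ independent standard normal channels, one of which acquires mean $s>0$ at time $\theta$, and let $p_0<1$. Every $j$ has full support, $q_0=s^2/2+|\log(1-p)|$, and $q_i=s^2$ for $i\ne0$. Hence a homogeneous strategy with flat boundaries can be $o(c)$-optimal if and only if $s^2\le2|\log(1-p)|$. When changes are rare, the curved boundary of the index strategy is needed.

\appendix
\section{Proofs}

We write $g=g_j$ and $l=l_j$.

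\subsection{Proof of Lemma~\ref{L:basic}}
Since $\E^j\Lambda^0_n\le1-p$ and $\E^j\Lambda_n^i\le1$, we have $\E^j|A_nx|\le|x|$. Iterating the maps gives $x_k^0=x^0\prod_{t\le k}\Lambda_t^0$ and, for $i\ne0$,
\begin{equation}\label{E:paths}
x_k^i=x^i\prod_{t=1}^k\Lambda_t^i+p\nu_ix^0\sum_{m=0}^{k-1}\ \prod_{t=1}^m\Lambda_t^0\prod_{t=m+1}^k\Lambda^i_t .
\end{equation}
Thus $|x_k|$ is a sum of at most $M(k+1)$ terms, one for each path of $Y$ that avoids $j$. By (A), $\rho_0\triangleq\max_{j}\max_{i\in I_j}\E^j(\Lambda_1^i)^{1/2}<1$. Subadditivity of the square root gives (a) for any $\rho\in(\rho_0,1)$.

For (b), take $2n$ observations and choose the label by maximum likelihood from the last $n$. The risk is at most $2cn+\bar a((1-p)^n+M\rho_0^n)$. Take $n=\lceil KL\rceil$. \qed

\subsection{Proof of Proposition~\ref{P:index}}
(a) For fixed $\tau$, the ratio $r_\tau(x)$ in \eqref{E:index} is linear in $x$. By Lemma~\ref{L:basic}(a) its coefficients lie in $[-\bar a,\bar a]$, and $r_\tau\le\ell$. This gives everything but the lower bound. For that, the first $n\ge1$ with $\ell(x_n)\le\ell(x)/2$ has mean at most $K$, by Lemma~\ref{L:basic}(a) and Markov's inequality.

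(b) The same inequality gives, for $n\ge1$,
\begin{equation}\label{E:tail}
\P^j\{\tau_c>n\}\le K\rho^n(|x|/c)^{1/2},\qquad \E^j\tau_c\le K\big(1+\log^+(|x|/c)\big).
\end{equation}
By definition,
\begin{equation}\label{E:ul}
u_c(x)-\ell(x)=\inf_\tau\,(c-r_\tau(x))\,\E^j\tau ,
\end{equation}
so $u_c(x)\ge\ell(x)$ exactly when $g(x)\le c$. Let $w_c\triangleq\min\{\ell,u_c\}$. The Markov property gives $u_c(x)=c+\E^jw_c(x_1)$. Hence $(cn+w_c(x_n))_{n\ge1}$ stopped at $\tau_c$ is a martingale, and Fatou's lemma shows that $\tau_c$ attains $u_c(x)$.

For $x=0$ take $t=1$. Otherwise let $v=g(x)>0$. Along a sequence with $r_\tau(x)\to v$, the means $\E^j\tau\le\ell(x)/r_\tau(x)$ stay bounded. So $u_v(x)=\ell(x)$ by \eqref{E:ul}, and therefore $r_{\tau_v}(x)=v$. Now \eqref{E:ul} yields
\[
(c-v)\,\E^j\tau_c\le u_c(x)-\ell(x)\le(c-v)\,\E^j\tau_v .
\]
So $t$ can be taken between $\E^j\tau_c$ and $\E^j\tau_v$, and $\E^j\tau_v\le K$ by \eqref{E:tail} and (a).

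(c) For $x=e_i$ we have $x_n=e^{-S_n}e_i$ with $S_n=-\log(\Lambda_1^i\cdots\Lambda_n^i)$. By (b), the supremum is attained at $\tau=\inf\{n\ge1:S_n\ge0\}$. The Spitzer--Baxter identities \cite[Chs.~XII, XVIII]{Fel} state that
\[
1-\E e^{-S_\tau}=\exp\Big(-\sum_n\tfrac1n\E[e^{-S_n};S_n\ge0]\Big),\qquad\E\tau=\exp\Big(\sum_n\tfrac1n\P\{S_n<0\}\Big).
\]
(They extend to steps equal to $+\infty$, by truncation in their generating-function form.) Divide the first by the second. \qed

\subsection{Proof of Proposition~\ref{P:strict}}
Suppose $g(x)=g(y)=g((x+y)/2)=1$, and let $\tau$ attain the index at the midpoint. As $r_\tau\le g$ is linear, $r_\tau(x)=r_\tau(y)=1$. So $\tau$ attains both $u_1(x)$ and $u_1(y)$.

By Proposition~\ref{P:index}(b), continuing is strictly suboptimal where $g<1$, and stopping is strictly suboptimal where $g>1$. Hence $\P^j\{g(x_1)<1<g(y_1)\}=0$, and likewise with $x$ and $y$ exchanged. Write $x_1=Dx'$ and $y_1=Dy'$, where $D=\operatorname{diag}(\Lambda^i_1)$ and $x\mapsto x'$ is deterministic and injective. Full support, continuity and homogeneity force $g(Dx')=g(Dy')$ for every positive diagonal matrix $D$. Letting $D$ tend to each coordinate projection gives $x'=y'$, so $x=y$. \qed

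\subsection{Proof of Lemma~\ref{L:local}}
Let $\Omega_n\triangleq\{f_j(X_1)\cdots f_j(X_n)>0\}$. By \eqref{E:paths},
\begin{equation}\label{E:com}
\P_\pi(F\cap\Omega_n\cap\{Y_n=i\})=\pi_j\,\E^j[x_n^i;F],\qquad F\in\F_n,\ i\in I_j .
\end{equation}

\emph{Lower bound.} Take any strategy with $\tau\ge1$ and finite risk. Keep only the costs incurred on $\{Y_0=j\}$ and the terminal losses on the disjoint event $\{d=j,Y_\tau\ne j\}$. By \eqref{E:com}, its risk is at least
\[
\pi_j\E^j\big[c\tau+\underline a\one_{\{d\ne j\}}+\ell(x_\tau)\one_{\{d=j\}}\big]\ge\pi_j\E^j\big[c\tau+\min\{\underline a,\ell(x_\tau)\}\big].
\]
Since $\ell(x_{\tau_c})\le Kc$, \eqref{E:tail} gives $w_c(y)\le Kc(1+L+|y|)\le\underline a+Kc|y|$ for all $y\in C_j$. Together with $w_c\le\ell$, this shows that $\min\{\underline a,\ell(y)\}\ge w_c(y)-Kc|y|$. Finally, $\E^j[c\tau+w_c(x_\tau)]\ge u_c(x)$ by the strong Markov property, and $\E^j|x_\tau|\le|x|$.

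\emph{Upper bound.} As $|x|\le1$, \eqref{E:tail} provides $n\le KL$ with $\P^j\{\tau_c>n\}\le c$. Set $\tau_c=\infty$ if an observation with $f_j=0$ intervenes. If $\tau_c\le n$, stop at $\tau_c$ and declare $j$. Otherwise switch at time $n$ to the optimal strategy.

The delay cost up to $\tau_c\wedge n$ is at most $\pi_jc\,\E^j\tau_c+(1-\pi_j)cn$. By \eqref{E:com}, the terminal loss on $\{\tau_c\le n\}$ is at most $\pi_j\E^j\ell(x_{\tau_c})$. The switch has probability at most $c+1-\pi_j$, and then costs at most $KcL$ by Lemma~\ref{L:basic}(b). Add these three terms and use $1-\pi_j\le|x|$. \qed

\subsection{Proof of Theorem~\ref{T:shape}}
For $\pi_j\ge1/2$, Lemma~\ref{L:local} and Proposition~\ref{P:index}(b) give
\begin{equation}\label{E:key}
-Kc|x|\le Q(\pi)-h_j(\pi)-\pi_jt\,(c-g(x))\le KcL(c+|x|),\qquad\pi_jt\ge1/2 .
\end{equation}
Let $\pi\in\Gamma^{(j)}$. Then $\underline a(1-\pi_j)\le h_j(\pi)=V(\pi)\le KcL$, so $\pi_j\ge1/2$. Also $Q(\pi)\ge h_j(\pi)$. If $g(x)>c$, then \eqref{E:key} and $|x|\le Kg(x)$ yield $g(x)-c\le KcL\,g(x)$. This is the outer inclusion.

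Conversely, let $g(x)\le c-K'c^2$. Then $|x|\le Kc$, so $\pi_j\ge1/2$ and $h(\pi)=h_j(\pi)$. By \eqref{E:key}, $Q(\pi)-h_j(\pi)\ge K'c^2/2-Kc^2$, which is nonnegative for large $K'$. \qed

\subsection{Proof of Lemma~\ref{L:regret}}
By (A) and the law of large numbers, $\mu$ is almost surely a function of the observations. Thus $\Pi_n\to e_\mu$, and $\tau<\infty$ a.s. The process
\[
V(\Pi_n)+\sum_{k<n}\big[c(1-\Pi_k^{(0)})-(Q-V)(\Pi_k)\big]
\]
is a martingale. Stop it at $\tau\wedge n$ and use bounded and monotone convergence. This gives the identity, with $\omega=Q-V$ where $\delta^\gamma$ continues and $\omega=h_j-V$ where it declares $j$.

Off $\Nh$ the strategy continues and $V=Q$. On $\Nh_j$ we have $V=\min\{h_j,Q\}$. So $\omega=(Q-h_j)^+$ if $\gamma_j(x)>c$, and $\omega=(h_j-Q)^+$ otherwise. Since $|x|\le bc$, we have $t\le K$, and \eqref{E:key} gives the stated formula.

From a state in $\Nh_j$, the hidden state is $j$ with probability at least $1/2$. Given this, \eqref{E:odds} and Lemma~\ref{L:basic}(a) show that $\gamma_j(\Phi_m)>c$ has probability at most $K\rho^m$, which is at most $1/2$ for a fixed large $m$. So each visit to $\Nh$ is followed, with conditional probability at least $1/4$, by stopping within $m$ steps. The probability of more than $k(m+1)$ visits is therefore at most $(3/4)^k$. \qed

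\subsection{Proof of Proposition~\ref{P:formula}}
Let $\sigma_v$ be the optimal time for delay cost $v$. As a function of $v$, the minimum risk is concave and has supergradient $\E_\pi(\sigma_v-\theta)^+$. It tends to $0$ as $v\to0$. Hence $V(\pi)=\int_0^c\E_\pi(\sigma_v-\theta)^+dv$.

Let $T_v\triangleq\inf\{n:G(\Pi_n)\le v\}$. By Fubini's theorem, the expectation in the proposition is $J(c)\triangleq\int_0^c\E_\pi(T_v-\theta)^+dv$. With $\eps=KcL$, Theorem~\ref{T:shape} gives $T_{v(1+\eps)}\le\sigma_v\le T_{v(1-\eps)}$ for all $v\le c$. Changing variables and using that $J$ is nondecreasing, we get $J(c)/(1+\eps)\le V(\pi)\le J(c)/(1-\eps)$. \qed

\subsection{Proof of Theorem~\ref{T:expand}(a)}\label{A:setup}
We use two classical facts about a random walk $D_n$ with finite variance.
\begin{itemize}
\item[(F1)] If its mean is zero, then $\sum_n\P\{\max_{k\le n}|D_k|>\eps n\}<\infty$ for all $\eps>0$ \cite{BK}.
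\item[(F2)] If its mean is negative, then $\E\sup_nD_n<\infty$ \cite{KieW}. Applying this to $D_n+\eps n$ gives $\E\log\sum_{n\ge0}e^{D_n}<\infty$.
\end{itemize}

\emph{Step 1: the process after the change.} Condition on $\mu=j$ and restart the clock at $\theta$. Then \eqref{E:odds} holds with $x=\phi_j(\Pi_\theta)$, which is independent of the later observations. We claim that
\[
H\triangleq\max_{i\in I_j}|\log x^i|+\log\zeta_\infty
\]
is integrable. On $\{\theta=0\}$, $x$ is a fixed positive vector. On $\{\theta=t\}$ with $t\ge1$, in the original clock, the ratios $O^i=\Pi^{(i)}/\Pi^{(0)}$, $i\in\Mh$, satisfy
\[
O^i_t=(O^i_{t-1}+p\nu_i)\frac{f_i(X_t)}{(1-p)f_0(X_t)},\qquad\E[O^i_{t-1}\mid\theta=t,\mu=j]\le\frac1{(1-p_0)(1-p)^{t-1}} .
\]
By Jensen's inequality and (B), $|\log O^i_t|$ has conditional mean at most $Kt$. Since $\E\theta<\infty$, each $\log x^i$ is integrable. Also $\E[\zeta_\infty\mid x]\le1+x^0$, and the claim follows.

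Let $W_n\triangleq\max_{i}\max_{k\le n}|S_k^i-kq_i|$ and $m_n\triangleq\min_{k\le n}g(\Phi_k)$. For $k\le n$, the term of $|x_k|$ that belongs to a path $(y_t)$ satisfies
\begin{equation}\label{E:term}
\Big|\log(\text{term})+\sum_{t=1}^kq_{y_t}\Big|\le3W_n+\max_i|\log x^i|+K .
\end{equation}
The least possible value of the sum is $kl$. So, with $U_n\triangleq3W_n+H+K\log(n+2)$,
\begin{equation}\label{E:U}
\max_{k\le n}|\log g(\Phi_k)+kl|\le U_n,\qquad|\log m_n+nl|\le U_n .
\end{equation}

\emph{Step 2: separation of the labels.} Let $\psi(v)\triangleq\min\{1,e^v\}$. Then
\begin{equation}\label{E:F}
R^*/c=\sum_j\nu_jF_j+o(1),\qquad F_j\triangleq\sum_{n\ge0}\E\,\psi(L+\log m_n).
\end{equation}
To see this, let $\mathcal B$ be the event that, for some $i$, the posterior visits $\Nh_i$ at a time when $Y\ne i$. If this happens, it happens at the first visit to $\Nh_i$, when $1-\Pi^{(i)}\le bc$. Thus $\P(\mathcal B)\le Mbc$.

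Off $\mathcal B$, the sum in Proposition~\ref{P:formula} equals $c\sum_n\psi(L+\log m_n)$, and on $\mathcal B$ it is no larger. By Lemma~\ref{L:basic}(a), the contribution of $\mathcal B$ to $F_j$ is at most
\[
\sum_n\min\big\{Kc,\ \P\{H>\eps n\}+Kc^{-1/2}(\rho e^{\eps/2})^n\big\}.
\]
This tends to $0$ when $\rho e^{\eps/2}<1$. The factor $1+O(cL)$ contributes $O(cL^2)$, so \eqref{E:F} follows.

\emph{Step 3: the Gaussian limit.} By Donsker's theorem, $n^{-1/2}(\lfloor ns\rfloor q_i-S^i_{\lfloor ns\rfloor})_{i}$ converges in law to $B$ on $s\in[0,2]$, and $H/\sqrt n\to0$. By Skorokhod's representation we may argue as if these limits were almost sure and uniform. Then
\begin{equation}\label{E:Xi}
n^{-1/2}(\log x_k^i+kl)\to\Xi^i\quad\text{whenever }k/n\to1 .
\end{equation}
Indeed, the logarithm of the sum in \eqref{E:paths} is within $O(\log n)$ of that of its largest term. After adding $kl$, the logarithm of the $m$th term is
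\[
\sqrt n\,\big(B^0_{m/n}+B^i_1-B^i_{m/n}+o(1)\big)-m(q_0-l)-(k-m)(q_i-l).
\]
The two penalties are nonnegative. Their sum is of order $n$ when $m/n$ stays away from the values of $s$ allowed in $\Xi^i$, and each allowed $s$ can be approached with bounded penalty. This proves \eqref{E:Xi}; the case $i=0$ is immediate.

By \eqref{E:U}, the minimum $m_n$ is attained at some $k\ge n-2U_n/l$. Hence $(\log m_n+nl)/\sqrt n$ converges in law to $\Xi_j$.

\emph{Step 4: summation.} Let $n_0\triangleq L/l$ and $d_n\triangleq\E\psi(L+\log m_n)-\one_{\{n<n_0\}}$. For $n=\lfloor n_0+s\sqrt L\rfloor$, Step 3 gives $d_n\to\P\{\Xi_j>l^{3/2}s\}-\one_{\{s<0\}}$ for almost every $s$. The integral of this limit is $l^{-3/2}\E\Xi_j$. By \eqref{E:U},
\[
|d_n|\le\P\{U_n>l|n-n_0|/2\}+e^{-l|n-n_0|/2}.
\]
Sum this over $|n-n_0|>z\sqrt L$. For $W_n$ use Kolmogorov's bound $Kn/(n-n_0)^2$ when $n\le2n_0$, and (F1) when $n>2n_0$. For $H$ use $\E H<\infty$. For large $L$ the total is at most $K\sqrt L/z+K$. Bounded convergence on $|s|\le z$, followed by $z\to\infty$, gives $F_j=n_0+l^{-3/2}\sqrt L\,\E\Xi_j+o(\sqrt L)$. \qed

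\subsection{Proof of Theorem~\ref{T:expand}(b)}
Keep the notation of Sec.~\ref{A:setup}, and write $S=S^*$ and $Z=Z^*$. The renewal function $\mathcal U(v)\triangleq\sum_{n\ge0}\P\{S_n\le v\}$ of a nonarithmetic walk with mean $l>0$ and finite variance satisfies \cite{Sto}
\[
\sup_v[\mathcal U(v+1)-\mathcal U(v)]<\infty,\qquad\mathcal U(v)=\frac vl+\frac{\E Z_1^2}{2l^2}+o(1)\quad(v\to\infty).
\]
(The first bound holds for arithmetic walks too.) Therefore
\[
\Psi(v)\triangleq\sum_n\E\psi(v-S_n)=\int_0^\infty e^{-s}\,\mathcal U(v+s)\,ds
\]
is Lipschitz and equals $(v+1)/l+\E Z_1^2/(2l^2)+o(1)$.

We need to perturb $S_n$ by a term that depends on both the earliest and the latest observations. See \cite{KimW} for related renewal theorems. Extend the i.i.d.\ sequence $(X_n)$ to all integers $n$.

\begin{lemma}\label{L:renewal}
For $r\ge0$, let $\eta^{(r)}$ be a function of $x$, $(X_1,\dots,X_r)$ and $(X_{-r+1},\dots,X_0)$. Suppose that $\eta^{(r)}\to\eta$ a.s.\ and $\E\sup_r|\eta^{(r)}|<\infty$. Let $\eta_n$ be $\eta^{(r)}$ with $r=\lfloor n/2\rfloor$ and with the last block replaced by $(X_{n-r+1},\dots,X_n)$. Then
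\[
\sum_n\E\psi(L-S_n+\eta_n)=\Psi(L)+\E\eta/l+o(1).
\]
\end{lemma}

\begin{proof}
First suppose $\sum_r\E|\eta^{(r)}-\eta^{(r-1)}|<\infty$, where $\eta^{(-1)}=0$. Telescope in $r$, and for each $r$ sum over $n\ge2r$. The middle $n-2r$ steps are independent of the outer ones. So the left side minus $\Psi(L)$ is
\[
\sum_{r\ge0}\E\big[\Psi(L-\Sigma_r+\eta^{(r)})-\Psi(L-\Sigma_r+\eta^{(r-1)})\big],\qquad\Sigma_r\triangleq Z_{-r+1}+\dots+Z_r .
\]
As $\psi$ is monotone and $\Psi$ is Lipschitz, the $r$th group of terms is absolutely bounded by $K\E|\eta^{(r)}-\eta^{(r-1)}|$. This justifies the rearrangement, and dominated convergence gives the limit $\E\eta/l$.

In general, fix $s$ and replace $\eta^{(r)}$, for $r\ge s$, by $\max_{s\le t\le r}\eta^{(t)}$ or by $\min_{s\le t\le r}\eta^{(t)}$. These sequences are eventually monotone and dominated, so the first case applies to them. They bound the original sum from above and below. Let $s\to\infty$.
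\end{proof}

\emph{The early observations.} Let $\xi_r\triangleq e^{S_r}x_r^*$. If $*=0$, this equals $x^0$. Otherwise it equals $x^*+p\nu_*x^0\sum_{m<r}e^{S_m-S^0_m}$. Both $\xi_r$ and $\zeta_r$ are nondecreasing. By (F2) and $\E H<\infty$, the sequence $\alpha^{(r)}\triangleq\log(\xi_r/\zeta_r)$ converges and is dominated by an integrable variable. Its limit has mean $\chi_j$.

\emph{The late observations.} Put $S_{-r}\triangleq-(Z_{-r+1}+\dots+Z_0)$ and
\[
y_{r,k}\triangleq e^{-S_{-r}}A_k\cdots A_{-r+1}e_*\quad(-r\le k\le0),\qquad\beta^{(r)}\triangleq\log\min_{-r\le k\le0}g(y_{r,k}).
\]
The vector $y_{r,k}$ is nondecreasing in $r$, and its coordinate $*$ is $e^{-S_k}$. If $*\ne0$, its other coordinates vanish. If $*=0$, then
\[
y^i_{r,0}=p\nu_i\sum_{m=1}^r\exp\sum_{t=-m+1}^0(Z_t^0-Z_t^i).
\]
By (F2) and stationarity, each $y_{\infty,k}$ is finite and $\E\log|y_{\infty,0}|<\infty$. We obtain the integrable bounds
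\[
\log\kappa-\sup_{k\le0}S_k\le\beta^{(r)}\le\log(\bar a|y_{\infty,0}|).
\]
Since $e^{-S_k}\to\infty$ as $k\to-\infty$, only finitely many $k$ can attain the minimum, so $\beta^{(r)}$ converges a.s. By dominated convergence, the limit $\beta_j=\lim_r\E\beta^{(r)}$ exists and is finite. Take $\eta^{(r)}=\alpha^{(r)}+\beta^{(r)}$, so that $\E\eta=\chi_j+\beta_j$.

\emph{Comparison.} We claim that for small $\eps$ and large $n$,
\begin{equation}\label{E:compare}
|\log m_n+S_n-\eta_n|\le Ke^{-\kappa n}\quad\text{on }\{W_n+H\le\eps n\}.
\end{equation}
Choose $\Delta>0$ with $q_i\ge l+\Delta$ for $i\ne*$. Let $r=\lfloor n/2\rfloor$ and $n'=n-r$. For $n'\le k\le n$ let $\tilde x_k\triangleq A_k\cdots A_{n'+1}(x_{n'}^*e_*)$. This is the part of $x_k$ carried by paths that are in state $*$ at time $n'$, so it too obeys the first bound in \eqref{E:U}. If $\eps\le l/80$, the minima of $g(\Phi_k)$ and of $g(\tilde x_k)$ are therefore attained at $k\ge0.9n$.

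For such $k$, every omitted path spends at least $n/3$ steps outside $*$. By \eqref{E:term}, and directly from the definitions,
\[
\frac{|x_k-\tilde x_k|}{|x_k|}\le Kne^{6\eps n-\Delta n/3},\qquad
0\le\frac{\zeta_k}{\zeta_r}-1\le ne^{\eps n-rl},\qquad
0\le\frac{\xi_{n'}}{\xi_r}-1\le e^{2\eps n-r\Delta}.
\]
All three bounds are exponentially small when $\eps$ is small. Proposition~\ref{P:index}(a) then gives
\[
\log m_n=\log\min_{n'\le k\le n}g(\tilde x_k)-\log\zeta_r+O(e^{-\kappa n})=-S_n+\eta_n+O(e^{-\kappa n}),
\]
which is \eqref{E:compare}.

By \eqref{E:compare}, (F1) and $\E H<\infty$, the terms $\E|\psi(L+\log m_n)-\psi(L-S_n+\eta_n)|$ have a summable bound that is free of $L$. Each of them tends to $0$ as $L\to\infty$. Lemma~\ref{L:renewal} and \eqref{E:F} complete the proof. \qed

\subsection{Proof of Proposition~\ref{P:trunc}}
Stopping at $\sigma\wedge N$ gives the first inequality. Let
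\[
v_n\triangleq\E_\pi[V(\Pi_n);\sigma>n],\qquad s_n\triangleq\E_\pi[1-\Pi_n^{(0)};\sigma>n].
\]
Since $V=Q$ off $\Gamma$, we have $v_{n+1}\le v_n-cs_n$. Since $h(\pi)\le\bar h(1-\pi_0)+\bar a\pi_0$, we have $v_n\le\bar hs_n+\bar a(1-p)^n$. With $\eps=\min\{1,c/\bar h\}$, these give
\[
v_{n+1}\le(1-\eps)v_n+\eps\bar a(1-p)^n\le\lambda v_n+\bar a\lambda^n .
\]
So $v_N\le\bar a(N+1)\lambda^{N-1}$. Now use $\P_\pi\{\sigma>N\}\le s_N+(1-p)^N$ and $s_N\le v_N/c$.

For sharpness, let each observation reveal $Y_n$ with probability $s$ and be blank otherwise. If $s=1$, then $V(e_0)=0$ and $V^N(e_0)\ge h(e_0)(1-p)^N$. If $c<\bar h$, take $s\in(c/\bar h,1)$ and a point $\pi$ with $\pi_0=0$ and $h(\pi)=\bar h$. Induction gives $V^N(\pi)=c/s+(\bar h-c/s)(1-s)^N$. Let $s\downarrow c/\bar h$. \qed

\subsection{Proof of Theorem~\ref{T:flat}}
We use the notation of Sec.~\ref{A:setup}, conditionally on $\mu=j$. Recall that $\P(\mathcal B)=O(c)$.

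(a) We first show that $\max_i\Xi^i$ is a.s.\ attained at a single index, and that this index is not $0$. By (A) and (B), $Z^i_1-Z_1^{i'}$ is nonconstant for distinct $i,i'\in\Mh\setminus\{j\}$. If $q_0>l$, the finite values $\Xi^i=B_1^i$ are therefore a.s.\ distinct.

Suppose $q_0=l$. Then $\Xi^i=B^0_1$ for $i=0$ and for every $i$ with $q_i>l$. For a nearest rival $i\neq0$, the difference $Z_1^i-Z_1^0$ is nonconstant, because otherwise $\P_i=\P_0$ and $q_i\ne q_0$. Hence $\Xi^i>B_1^0$ a.s. Consider the continuous Gaussian process $B^0_s+B^i_1-B_s^i$, indexed by these $i$ and by $s\in[0,1)$. Its values at distinct indices differ by a variable of positive variance. By \cite[Lemma~2.6]{KP}, such a process on a $\sigma$-compact metric space a.s.\ has at most one maximizer. The assertion follows.

By \eqref{E:U}, $k^{-1}\log|\Phi_k|\to-l$ a.s. So, off $\mathcal B$, all visits to $\Nh$ up to the stopping time occur at times $k=(1+o(1))n_0$. By \eqref{E:Xi} with $n=\lceil n_0\rceil$, the largest distance of $\Phi_k/|\Phi_k|$ from $\{e_i:i\in\Mh\setminus\{j\}\}$ over these visits tends to $0$ in probability. At these unit vectors $\gamma_j^\circ=g_j$. Lemma~\ref{L:regret} gives $\omega\le K|g_j-\gamma_j^\circ|(\Phi_k)+Kc^2L$ at each visit, and the number of visits has a uniform geometric tail. Thus $c^{-1}\sum_{n\le\tau}\omega(\Pi_n)$ tends to $0$ in probability and is uniformly integrable.

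(b) Since $\gamma_j\ne g$, there is a nonempty open set $O\subset(0,\infty)^{I_j}$ on which $g$ and $\gamma_j$ lie on opposite sides of $1$, with $|g-1|\ge\kappa$. By Lemma~\ref{L:regret}, it suffices to show that $\Phi$ enters $cO$ no later than the stopping time, with probability bounded below.

Fix a large $y$ with $e^y>b$, and let $T\triangleq\inf\{n:S_n^0>L-3y\}$. The overshoot has mean at most $\E(Z_1^0)^2/l$ \cite{L70}. So $y$ can be chosen such that
\[
\mathcal A\triangleq\{H\le y,\ S^0_T\le L-2y\}
\]
has probability at least $3/4$ for all small $c$. On $\mathcal A$ we have $\Phi^0_n\ge e^yc$ for all $n\le T$, and $\Phi_T^0\le e^{4y}c$. In particular, on $\mathcal A\setminus\mathcal B$ the strategy has not stopped by time $T$.

Next we control the other coordinates. For $i\neq0$, the walk $D^i\triangleq S^0-S^i$ has mean at most $-\Delta<0$. Let $E_n$ be the event that $D_n^i-D^i_{n-r}+r\Delta/2>z$ for some $i$ and some $1\le r\le n$. Split $E_n$ according to the least such $r$. Each piece depends only on the last $r$ observations, so it is independent of $S^0_{n-r}$. Summing over $n$ and $r$,
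\[
\P(\mathcal A\cap E_T)\le\sup_v[\mathcal U(v+y)-\mathcal U(v)]\cdot\P\Big\{\sup_{i,r}(D^i_r+r\Delta/2)>z\Big\},
\]
where $\mathcal U$ is the renewal function of $S^0$. This is at most $1/4$ for large $z$. On $\mathcal A\setminus E_T$, \eqref{E:paths} gives
\[
\Phi_T^i/\Phi^0_T\le(e^{2y}+1)\sum_{r\ge1}e^{z-r\Delta/2}.
\]

Hence, with probability at least $1/2$, we have $\Phi_n^0\ge e^yc$ for all $n\le T$, and $\Phi_T/c$ lies in a fixed compact subset of $\{x:x^0>0\}$. This event is determined at time $T$. On it, $\Phi_{T+1}/c=\operatorname{diag}(\Lambda^i_{T+1})\,v$, where $v$ is known at time $T$ and lies in a fixed compact subset of $(0,\infty)^{I_j}$. The function $v\mapsto\P^j\{\operatorname{diag}(\Lambda^i_1)v\in O\}$ is lower semicontinuous, and it is positive by full support. It is therefore bounded below on that compact set. Subtracting $\P(\mathcal B)=O(c)$ completes the proof. \qed

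\end{document}
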